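# Residue formulas for the logarithmic terms in Atiyah–Patodi–Singer trace expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a first-order elliptic operator with a well-posed spectral boundary condition, we express every logarithmic heat trace coefficient as a noncommutative residue on the boundary. Grubb showed that the logarithms vanish in odd dimensions for perturbations of the product case that commute with the tangential operator. We show that it suffices to commute with the boundary projection modulo smoothing operators, and we give a necessary and sufficient condition for the absence of logarithms. For an arbitrary perturbation vanishing to order $l$ on an odd-dimensional manifold, the first logarithm that can occur is $t^{l+1}\log t$. It does occur, and all later coefficients can be prescribed freely. For the spin Dirac operator we determine, in each dimension, exactly which log-coefficients vanish for all metrics.

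## Introduction

Let $X$ be a compact manifold of dimension $n\ge2$ with nonempty boundary $X'$. Let $D$ be a first-order elliptic differential operator on $X$, and let $D_\Pi$ be its realization under a well-posed condition $\Pi(u|_{X'})=0$, where $\Pi$ is an orthogonal pseudodifferential projection. Put $\Delta_B=D_\Pi^*D_\Pi$. For a differential operator $F$ of order $m'$, Grubb and Seeley [GS95] and Grubb [G99], [G03] established the expansion

$$\operatorname{Tr}(Fe^{-t\Delta_B})\sim\sum_{k\ge-n-m'}\bigl(a'_k(F)\log t+a''_k(F)\bigr)t^{k/2},\qquad t\to0+.\tag{0.1}$$

We write $a'_k=a'_k(I)$; these numbers vanish for $k<0$.

In the product case of [APS75], $D=\sigma(\partial_{x_n}+A)$ near $X'$, with $\sigma$ unitary and $A$ selfadjoint, and $\Pi$ is the nonnegative eigenprojection $\Pi_\ge(A)$. There are then no logarithms if $n$ is odd, and $a'_k=0$ for even $k$ if $n$ is even [GS96]. The remaining coefficients are generically nonzero [GG98].

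For non-product cases, Grubb [G03] proved two results. A tangential perturbation $x_n^lP$ preserves $a'_k$ for $k\le l$. If the perturbation commutes with $A$ and $n$ is odd, all logarithms vanish. For even $n$, she gave evidence that both even and odd $k$ should contribute. The leading coefficient $a'_0(\varphi)$, for a morphism $\varphi$, was identified as a residue in [G03′], under a commutation condition on principal symbols; see also the survey [G05]. Seiler [S24] has since obtained the resolvent trace expansions from a different calculus. To our knowledge, neither a formula for the general $a'_k$ nor the odd-dimensional case without commutativity has been treated.

The main results are as follows.

1) For every $D$, every well-posed $\Pi$ and every $F$, each $a'_k(F)$ is a noncommutative residue on $X'$. When $\sigma$ is unitary,

$$\sum_{k\ge1}2\Gamma(\tfrac k2)\,a'_kz^k=\operatorname{res}\log\bigl(\Pi+\Pi^\perp T(z)\Pi^\perp\bigr),\tag{0.2}$$

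where $T(z)$ is a formal series of differential operators given by an explicit recursion. (Section 3.)

2) Let $n$ be odd and $\Pi=\Pi_\ge(A)$. All $a'_k(F)$ vanish if the perturbation commutes with $\Pi$ modulo smoothing operators, and there is a converse when the commutators have low order. For an *arbitrary* perturbation $x_n^lP$ of such a case, $a'_k=0$ for $k\le2l+1$, whereas [G03] gives $k\le l$. (Section 4.)

3) The bound $2l+1$ is optimal for every $A$ and every odd $n\ge3$: a scalar potential makes $a'_{2l+2}$ nonzero and gives the later $a'_k$ any prescribed values. For even $n$, if $a'_1\neq0$ in the product case, commuting perturbations give the $a'_k$ with $k\ge2$ any prescribed values. This confirms the expectation in [G03]. (Section 5.)

4) For the spin Dirac operator, $a'_k$ vanishes for all metrics exactly when $k=0$, or $n=2$, or $n$ is odd and $k\le3$. For a generic metric all the other $a'_k$, $k\ge 1$, are nonzero. In odd dimensions, logarithms occur even for domains in $\mathbb R^n$. (Section 6.)

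Sections 1 and 2 are preparatory. The reduction to a Dirichlet-to-Neumann operator follows [G03′], and is also familiar from determinant formulas such as those in [HL13]. The use of a Riccati equation for that operator is classical, cf. [LU89]. The way logarithms are extracted from symbols comes from [GS95]. On functions, the bilinear form in Section 4 is the analogue for $\Pi$ of Connes' conformal functional [C94], studied further in [U06].

## 1. Reduction to the boundary

Let $D$ map sections of $E_1$ to sections of $E_2$, where the $E_i$ are Hermitian bundles of rank $n_1$. On a collar $X_c=X'\times[0,c[$ we identify them isometrically with the pull-backs of their restrictions to $X'$. After conjugation by a positive function equal to $1$ on $X'$, the volume element is a product on $X_c$. We assume this throughout. Then

$$D=\sigma(\partial_{x_n}+A_1(x_n))\quad\text{on }X_c,\tag{1.1}$$

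where $\sigma$ is an isomorphism and $A_1$ is tangential of order 1. Well-posedness of $\Pi$ is meant as in [G99], [G03]. It implies that $D_\Pi$ is closed with domain $\mathcal V=\{u\in H^1\mid\Pi\gamma_0u=0\}$, where $\gamma_0u=u|_{X'}$. We use the notation

$$d=n-1,\qquad p=\Pi^\perp=I-\Pi,\qquad\lambda=-\mu^2,\qquad z=1/\mu .$$

Only real $\mu\ge1$ is needed. Note that $\partial_\lambda=\frac12z^3\partial_z$.

The Dirichlet problem for $D^*D+\mu^2$ is parameter-elliptic. Its resolvent $R^{\rm Dir}_\lambda$ and its Poisson operator $K$ are *strongly polyhomogeneous*, meaning that $\mu$ enters the symbols as one more cotangent variable. This property is preserved under composition, and for large $r$ the expansion of $\operatorname{Tr}(F\partial_\lambda^rR^{\rm Dir}_\lambda)$ contains no logarithms ([G96]; [G03, Section 2]). Define

$$N=-\gamma_0\sigma^*DK,\qquad M_F=K^*FK,\qquad M=K^*K.$$

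These are strongly polyhomogeneous pseudodifferential operators ($\psi$do's) on $X'$ of orders $1$, $m'-1$ and $-1$. Let $R_\lambda=(\Delta_B-\lambda)^{-1}$.

**Lemma 1.1.** *For each $\mu$ there is a $\psi$do $S$ of order $-1$ with $S=pSp$ and $pNS=SNp=p$. It satisfies*

$$R_\lambda=R_\lambda^{\rm Dir}+KSK^*,\qquad\partial_\lambda N=-M,\qquad\partial_\lambda S=SMS.\tag{1.2}$$

*Proof.* The form $\mathfrak a(u,w)=(Du,Dw)-\lambda(u,w)$ is coercive on $\mathcal V$. By Green's formula, the range of $K$ is $\mathfrak a$-orthogonal to $H_0^1$, and

$$\mathfrak a(K\varphi,K\psi)=(N\varphi,\psi).\tag{1.3}$$

Let $\Lambda$ be a positive elliptic $\psi$do of order 1. Then $\Pi\Lambda\Pi+pNp$ is coercive on $H^{1/2}$, hence elliptic and invertible. Put $S=p(\Pi\Lambda\Pi+pNp)^{-1}p$.

The section $u=R_\lambda f$ is characterized by $\mathfrak a(u,w)=(f,w)$ for $w\in\mathcal V$. The orthogonal decomposition $\mathcal V=H_0^1\oplus K(pH^{1/2})$ gives $u=R_\lambda^{\rm Dir}f+K\varphi$, where $\varphi=p\varphi$ and $pN\varphi=pK^*f$. This is the first identity. The second follows by differentiating (1.3), since $\partial_\lambda K=R^{\rm Dir}_\lambda K$ maps into $H_0^1$. The third follows from the second. ∎

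For fixed $\mu$, each $\lambda$-derivative thus lowers the orders of $K$, $K^*$ and $S$ by 2. Let $2r>n+m'$. Then $\partial_\lambda^r(SM_F)$ has order $\le-n$, and the Leibniz rule and cyclicity of the trace give

$$\operatorname{Tr}_X(F\partial_\lambda^rR_\lambda)=\operatorname{Tr}_X(F\partial_\lambda^rR_\lambda^{\rm Dir})+\operatorname{Tr}_{X'}\partial_\lambda^r(SM_F).\tag{1.4}$$

## 2. Expansions in the parameter

We recall what is needed from [GS95]. A symbol $b(x',\xi,\mu)$ lies in $S^{m,\delta}$ if, for every $j$, $\partial_z^j(z^\delta b(x',\xi,1/z))$ is bounded in $S^{m+j}$ for $0<z\le1$. It is *weakly polyhomogeneous* if $b-\sum_{j<J}b_j\in S^{m-J,\delta}$ for all $J$, with $b_j$ homogeneous of degree $m+\delta-j$ in $(\xi,\mu)$ for $|\xi|\ge1$.

Let $\mathcal W$ consist of the finite sums of operators on $X'$ with such symbols, where $m,\delta\in\mathbb Z$. It is an algebra, stable under $\partial_\lambda$. It contains the strongly polyhomogeneous $\psi$do's and the $\mu$-independent classical $\psi$do's of integer order.

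Taylor expansion at $z=0$ assigns to $B\in\mathcal W$ a formal series

$$\widehat B=\sum_{\nu\ge0}z^{\nu-\delta}B_\nu$$

of classical $\psi$do's. The remainder after $L$ terms is $O(z^{L-\delta})$ as an operator $H^{s+m+L}\to H^s$. Hence $\widehat B$ is determined by the expansions of $B\varphi$ for smooth $\varphi$, and $B\mapsto\widehat B$ is multiplicative. It also commutes with $\partial_\lambda$.

*If $B$ is strongly polyhomogeneous, the $B_\nu$ are differential operators.* Indeed, a term of degree $\kappa$ equals $z^{-\kappa}b_j(x',z\xi,1)$, whose Taylor coefficients are polynomials in $\xi$. A remainder of degree $-J$ is $O(z^J)$.

The noncommutative residue of a classical $\psi$do is

$$\operatorname{res}B=(2\pi)^{-d}\int_{X'}\int_{|\xi|=1}\operatorname{tr}b_{-d}(x',\xi)\,dS(\xi)\,dx',$$

where $b_{-d}$ is the symbol term of degree $-d$. It is a trace, and it vanishes on differential operators, on smoothing operators and on orthogonal projections [W84]. We apply it to formal series coefficientwise. The next lemma is a coefficient-by-coefficient form of [GS95, Theorem 2.1].

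**Lemma 2.1.** *Let $B\in\mathcal W$ have order $\le-n$ for each fixed $\mu$. Then, with constants $c_\nu$,*

$$\operatorname{Tr}B\sim(\operatorname{res}\widehat B)\log\mu+\sum_{\nu\ge\nu_0}c_\nu z^\nu .$$

*Proof.* We localize and expand $\int b\,d\xi$. For any $J\ge n$ we can write $b=\sum_ib_i+b'$, a finite sum, with $b'\in S^{-J,\delta}$ and $b_i\in S^{m,\delta}$ homogeneous of distinct integer degrees $\kappa_i$. Here $\delta$ does not depend on $J$. By Taylor's formula, $\int b'\,d\xi$ is a sum of powers up to $O(\mu^{\delta+n-J})$. The Taylor coefficients involved have order $\le-n$ and so have no residue.

For each fixed $s\ge1$ and $|\xi|\geq1$,

$$\sum_is^{\kappa_i}b_i(x',\xi,1)=(b-b')(x',s\xi,s)=O(|\xi|^{-n}).$$

Since the $\kappa_i$ are distinct, each $b_i(x',\xi,1)$ is $O(|\xi|^{-n})$. By homogeneity, the integral of $b_i$ over $|\xi|\ge\mu$ is therefore a multiple of $\mu^{\kappa_i+d}$. The integral over $|\xi|\le1$ has a Taylor expansion in $z$.

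On $1\le|\xi|\le\mu$, write $b_i=\sum_{\nu<L}\mu^{\delta-\nu}b_{i\nu}+r_i$. Here $b_{i\nu}$ has degree $\kappa_i-\delta+\nu$ in $\xi$, and $r_i$ is homogeneous and $O(\mu^{\delta-L}|\xi|^{\kappa_i-\delta+L})$. For large $L$ we may extend $r_i$ homogeneously to $|\xi|\le1$, and its integral is then $c\mu^{\kappa_i+d}+O(\mu^{\delta-L})$. The term $b_{i\nu}$ gives only powers unless its degree is $-d$. In that case it gives $\mu^{\delta-\nu}\log\mu\int_{|\xi|=1}b_{i\nu}\,dS$. These contributions add up to the asserted residues. ∎

**Lemma 2.2.** *We have $\widehat N=z^{-1}T$, where $T=\sum_{j\ge0}z^jT_j$ has differential coefficients and $T_0=(\sigma^*\sigma)^{1/2}|_{X'}$. Moreover, $S\in\mathcal W$ and*

$$\widehat S=z\,p(\Pi+pTp)^{-1}p.\tag{2.1}$$

*Proof.* $T_0$ is the principal symbol of $N$ at $\xi=0$, $\mu=1$. It is obtained from the decaying solutions of $-\sigma^*\sigma u''+u=0$, which gives the stated value.

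By [G99, Corollary 8.3], as quoted in [G03, (3.1)–(3.2)],

$$R_\lambda=Q_{\lambda,+}+\mu^{-1}(\mathcal K\mathcal S\mathcal T)_{11}.$$

Here $\mathcal S$ is weakly polyhomogeneous with symbol in $S^{0,0}$. The truncated $\psi$do $Q_{\lambda,+}$, the Poisson operator $\mathcal K$ and the trace operator $\mathcal T$ are strongly polyhomogeneous. It follows that $\gamma_0R_\lambda K\in\mathcal W$, and by (1.2) this operator equals $SM$.

The operator $M$ is positive. It is parameter-elliptic, because its principal symbol is $\int_0^\infty k^*k\,dx_n$, where the principal symbol-kernel $k$ of $K$ equals $I$ at $x_n=0$. Hence $M^{-1}$ is strongly polyhomogeneous, and $S\in\mathcal W$.

Now $p\widehat Np\,\widehat S=p$ and $\widehat S=p\widehat Sp$. The zero-order $\psi$do $\Pi+pT_0p$ is positive and invertible, so the series $\Pi+pTp$ is invertible. This gives (2.1). ∎

## 3. Formulas for the log-coefficients

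**Theorem 3.1.** *Let $D$ be any first-order elliptic differential operator, let $\Pi$ be well-posed, and let $F$ be a differential operator. With $\widehat S$ as in (2.1), write $\operatorname{res}(\widehat S\widehat M_F)=\sum_k\rho_k(F)z^{k+2}$. Then*

$$a'_k(F)=-\frac{\rho_k(F)}{2\,\Gamma(1+\frac k2)}\quad\text{for all }k.\tag{3.1}$$

*For $2r>n+m'$, the logarithmic part of the expansion of $\operatorname{Tr}(F\partial_\lambda^rR_\lambda)$ is $\log\mu\cdot\partial_\lambda^r\sum_k\rho_k(F)\mu^{-k-2}$.*

*Proof.* The last statement follows from (1.4) and Lemmas 2.1 and 2.2. It says that the coefficient of $\mu^{-k-2-2r}\log\mu$ is

$$\rho_k(F)\,\Gamma(r+1+\tfrac k2)/\Gamma(1+\tfrac k2).$$

On the other hand,

$$\operatorname{Tr}(F\partial_\lambda^rR_\lambda)=\int_0^\infty t^re^{-\mu^2t}\operatorname{Tr}(Fe^{-t\Delta_B})\,dt,$$

so by (0.1) the same coefficient equals $-2\Gamma(r+1+\frac k2)a'_k(F)$. ∎

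As in [GS96], this also determines the double poles of $\Gamma(s)\operatorname{Tr}(F\Delta_B^{-s})$. Eta functions are included by taking $F=\psi D$ with a morphism $\psi$.

*From now on $\sigma$ is unitary.* Put

$$H=\tfrac12(A_1+A_1^*),\qquad\nabla B=\partial_{x_n}B+\tfrac12[A_1-A_1^*,B],\qquad H_j=\nabla^jH|_{x_n=0}.$$

The $H_j$ are formally selfadjoint differential operators on $X'$. If $A_1$ is selfadjoint, then simply $H_j=\partial_{x_n}^jA_1(0)$. Define $\Theta=\sum_{j\ge0}z^j\Theta_j(x_n)$ by $\Theta_0=I$ and

$$z\nabla\Theta=\Theta^2+z(H\Theta+\Theta H)-I.\tag{3.2}$$

Equivalently,

$$2\Theta_j=\nabla\Theta_{j-1}-H\Theta_{j-1}-\Theta_{j-1}H-\sum_{0<i<j}\Theta_i\Theta_{j-i}.$$

**Proposition 3.2.** *We have $T_j=\Theta_j(0)$. Give $H_i$ the weight $i+1$. Then $T_j$ is a universal noncommutative polynomial in the $H_i$, homogeneous of weight $j$. For $j\ge1$ its linear part is $-2^{1-j}H_{j-1}$. In particular,*

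$$T_1=-H_0,\qquad T_2=\tfrac12(H_0^2-H_1),\qquad T_3=\tfrac14(H_0H_1+H_1H_0-H_2).$$

*If $F$ equals an $x_n$-independent tangential operator $Q$ near $X'$, then $\widehat M_F=\frac z2Q+O(z^2)$.*

*Proof.* Let $U$ be the formal power series in $(x_n,z)$, with differential operators on $X'$ as coefficients, determined by

$$\partial_{x_n}U=-\bigl(A_1+z^{-1}(\Theta-I)\bigr)U,\qquad U|_{x_n=0}=I.$$

Then $u=e^{-\mu x_n}U\varphi$ formally satisfies $(\partial_{x_n}+A_1)u=-\mu\Theta u$. By (3.2),

$$D^*Du=(-\partial_{x_n}+A_1^*)(-\mu\Theta u)=\mu^2\bigl(z\nabla\Theta-z(H\Theta+\Theta H)-\Theta^2\bigr)u=-\mu^2u.$$

Let $\varphi$ be smooth. Define $u_L$ by keeping the terms of total degree $<L$ in $U$ and multiplying by a cutoff function equal to 1 near $X'$. Then $\gamma_0u_L=\varphi$. Since $x_n^ie^{-\mu x_n}=O(\mu^{-i})$, we have $(D^*D+\mu^2)u_L=O(\mu^{2+s-L})$ in $H^s$. The norm of $R^{\rm Dir}_\lambda$ on $H^s$ grows at most polynomially, so

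$$K\varphi-u_L=-R_\lambda^{\rm Dir}(D^*D+\mu^2)u_L=O(\mu^{c_s-L})\quad\text{in }H^s,$$

with $c_s$ independent of $L$. Consequently $\widehat N=z^{-1}\Theta|_{x_n=0}$ and, integrating termwise,

$$\widehat M_F=\int_0^\infty e^{-x_n/z}\,U^*F\bigl(e^{-x_n/z}U\bigr)\,dx_n.$$

This gives the last assertion. The statements about $T_j$ follow from the recursion by induction, because $\nabla$ is a derivation. ∎

**Theorem 3.3.** *We have $a'_0=0$, and (0.2) holds. That is, for $k\ge1$,*

$$a'_k=\frac1{2\Gamma(\frac k2)}\sum_{\nu=1}^k\frac{(-1)^{\nu-1}}\nu\sum_{\substack{j_1+\dots+j_\nu=k\\ j_i\ge1}}\operatorname{res}(pT_{j_1}pT_{j_2}\cdots pT_{j_\nu}).\tag{3.3}$$

*In particular,*

$$a'_k=\frac{\operatorname{res}(\Pi H_{k-1})}{2^k\,\Gamma(\frac k2)}+\text{terms depending only on }\Pi,H_0,\dots,H_{k-2},\tag{3.4}$$

$$a'_1=\frac{\operatorname{res}(\Pi H_0)}{2\sqrt\pi},\qquad a'_2=\tfrac14\operatorname{res}(\Pi H_1+\Pi H_0pH_0).\tag{3.5}$$

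*Proof.* By (1.2), $\widehat M=-\frac12z^3\partial_z(z^{-1}T)=\frac12zT-\frac12z^2\partial_zT$. Put $Y=\Pi+pTp=I+p(T-I)p$. Using (2.1) and the trace property,

$$\operatorname{res}(\widehat S\widehat M)=\tfrac12z^2\operatorname{res}p-\tfrac12z^3\operatorname{res}(Y^{-1}\partial_zY)=-\tfrac12z^3\partial_z\operatorname{res}\log Y.$$

Now (3.1) gives $a'_0=0$ and (0.2), and expanding the logarithm gives (3.3). Formulas (3.4) and (3.5) follow from Proposition 3.2, since $\operatorname{res}(pQ)=-\operatorname{res}(\Pi Q)$ for differential $Q$. ∎

We can now compute the first coefficient that the stability theorem of [G03] does not cover.

**Corollary 3.4.** *Replace $A_1$ by $A_1+x_n^lP$, where $P$ is tangential of order $\le1$, keeping $D$ elliptic and $\Pi$ well-posed. Then $a'_k$ is unchanged for $k\le l$, and $a'_{l+1}$ changes by*

$$\frac{l!}{2^{l+2}\,\Gamma(\frac{l+1}2)}\operatorname{res}\bigl(\Pi(P+P^*)|_{x_n=0}\bigr).$$

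*Proof.* The $H_j$ with $j<l$ are unchanged, and $H_l$ changes by $\frac12l!\,(P+P^*)|_{x_n=0}$. Apply (3.4). ∎

**Remark 3.5.** In the product case, $T=(I+z^2A^2)^{1/2}-zA$. Thus $\log T=-\operatorname{arsinh}(zA)$ is odd in $z$, and we recover the vanishing of $a'_k$ for even $k$. Also,

$$a'_1=\operatorname{res}|A|/(4\sqrt\pi)=-e_1/(4\pi),$$

where $e_k$ is the coefficient of $t^{k/2}$ in $\operatorname{Tr}e^{-tA^2}$. This agrees with the half-cylinder calculation, in which each eigenvalue $a<0$ adds $\frac12\operatorname{erfc}(|a|\sqrt t)$ to the Dirichlet heat trace.

Two incidental statements in [G03] differ from ours. The factor $\frac14$ is absent from its formula (3.27). Also, adding a constant $\alpha$ to $A$ leaves $a'_1$ unchanged by (3.5), contrary to its Remark 3.10. The factor $m(n)$ used there is zero, because $\partial_\alpha^2e_{k+2}=-2(k+1)e_k$.

## 4. Vanishing of log-terms

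Call a classical $\psi$do $B$ on $X'$ *residue-free* if $\operatorname{res}(QB)=0$ for all differential operators $Q$. This class contains the differential and the smoothing operators. It is stable under multiplication by differential operators on either side.

**Lemma 4.1.** *Let $n$ be odd, and let $A$ be a selfadjoint elliptic first-order differential operator on $X'$. Then $\Pi_\ge(A)$ is residue-free.*

*Proof.* Modulo smoothing operators, $\Pi_\ge(A)-\frac12=\frac12A|A|^{-1}$. Its symbol terms of degree $j$ satisfy $b_j(x',-\xi)=(-1)^{j+1}b_j(x',\xi)$; see [G03, Section 5]. Composition with a differential operator preserves this parity. Since $d$ is even, the term of degree $-d$ is odd and integrates to zero. ∎

Write $\widehat S=\sum_{j\ge0}z^{j+1}S_j$.

**Theorem 4.2.**

(i) *All $a'_k(F)$ vanish, for all differential operators $F$, if and only if every $S_j$ is residue-free.*

(ii) *This holds if $\Pi$ is residue-free and every $[\Pi,H_j]$ is smoothing.*

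(iii) *Let $n$ be odd, let $\Pi=\Pi_\ge(A)$ as in Lemma 4.1, and assume that every $[\Pi,H_j]$ has order $\le-d/2$. Then all $a'_k(F)$ vanish if and only if every $[\Pi,H_j]$ is smoothing.*

*Proof.* (i) The coefficients of $\widehat M_F$ are differential, so Theorem 3.1 gives sufficiency. Conversely, let $S_j$ be the first coefficient that is not residue-free, and choose $Q$ with $\operatorname{res}(QS_j)\ne0$. If $F=Q$ near $X'$, then $\rho_j(F)=\frac12\operatorname{res}(QS_j)$ by Proposition 3.2. Hence $a'_j(F)\ne0$.

(ii) Modulo smoothing operators, $p$ commutes with $T$, so $\widehat S\equiv zpT^{-1}$. The coefficients of $T^{-1}$ are differential, and $p$ is residue-free.

(iii) Sufficiency follows from (ii). Suppose that all $a'_k(F)$ vanish, and that $l$ is the first index for which $[\Pi,H_l]$ is not smoothing. By (2.1) and Proposition 3.2,

$$S_{l+1}\equiv2^{-l}pH_lp+pQ'$$

modulo smoothing operators, with $Q'$ differential. By (i), $pH_lp$ is residue-free, and hence so is $C=\Pi H_lp$.

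Since $[\Pi,H_l]=C-C^*$, the operator $C=\Pi[\Pi,H_l]p$ has a finite exact order $-s$ with $2s\ge d$. As $A$ commutes with $\Pi$,

$$0=\operatorname{res}(CH_lA^{2s-d})=\operatorname{res}(CC^*A^{2s-d}).$$

The last operator has order $-d$. Since $2s-d$ is even, the trace of its principal symbol is nonnegative and not identically zero. Its residue is therefore positive, a contradiction. ∎

**Remark 4.3.** Part (ii) and Lemma 4.1 contain the vanishing theorem [G03, Theorem 5.3], because an operator commuting with $A$ commutes with $\Pi_\ge(A)$. The new hypothesis is strictly weaker. For example, it holds for $A_1=A^0\otimes B(x_n)$ with $A^0$ selfadjoint elliptic and $B(x_n)$ any family of positive definite matrices.

The order assumption in (iii) cannot be omitted. Let $X'$ be a torus, let the coefficients of $A_1$ depend only on $x_n$, and let $A=A_1(0)$ be selfadjoint with no zero-order term. Then the symbol of each $S_j$ has only terms of nonnegative degree. So there are no logarithms, although $[\Pi,H_1]$ may have order 1.

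When $\Pi$ is residue-free, we define a symmetric bilinear form on differential operators by

$$q(P,Q)=\operatorname{res}(\Pi PpQ)=-\operatorname{res}(pPpQ)=-\tfrac12\operatorname{res}\bigl([\Pi,P][\Pi,Q]\bigr).$$

**Theorem 4.4.** *Let $\Pi$ be residue-free, let $l\ge0$, and assume that $[\Pi,H_j]$ is smoothing for $j<l$. Then*

$$a'_k=0\quad\text{for }k\le2l+1,\qquad a'_{2l+2}=\frac{q(H_l,H_l)}{4^{l+1}\,l!}.\tag{4.1}$$

*For $j>l$ and $k=j+l+2$,*

$$a'_k=\frac{2^{1-k}}{\Gamma(\frac k2)}\,q(H_l,H_j)+\text{terms depending only on }\Pi,H_0,\dots,H_{j-1}.\tag{4.2}$$

*Proof.* By (3.3), $a'_k$ is a linear combination of terms $\operatorname{res}(pw_1\cdots pw_\nu)$, where the $w_i$ are words in $H_0,H_1,\dots$ of total weight $k$.

Suppose such a term contains at most one letter $H_i$ with $i\ge l$. Move that letter cyclically to the right end. Modulo smoothing operators, all factors $p$ can then be collected on the left. The term becomes $\operatorname{res}(pQ)$ with $Q$ differential, which is zero.

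A nonzero term therefore contains at least two letters of index $\ge l$, and so $k\ge2l+2$. If $k=2l+2$, its letters are exactly $H_l,H_l$. The term with $\nu=1$ again vanishes. By Proposition 3.2, the term with $\nu=2$ contributes

$$-\tfrac12\,4^{-l}\operatorname{res}(pH_lpH_l)=\tfrac12\,4^{-l}q(H_l,H_l)$$

to $2\Gamma(l+1)a'_{2l+2}$. This proves (4.1).

Now let $k=j+l+2$ with $j>l$. A nonzero term containing a letter of index $\ge j$ has exactly the letters $H_l,H_j$, and $\nu=2$. The two orders together contribute $2^{-l-j}q(H_l,H_j)$ to $2\Gamma(\frac k2)a'_k$. ∎

In particular, if $n$ is odd, $\Pi=\Pi_\ge(A)$ and $A_1=A+x_n^lP$ with arbitrary $P$, then $a'_k=0$ for $k\le2l+1$. The case $l=0$ shows that $a'_1=0$ for every non-product APS problem in odd dimension.

## 5. Prescribing the log-terms

In this section $D^0$ is of product type with tangential operator $A$, and $\Pi=\Pi_\ge(A)$. No Clifford relations are assumed.

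**Lemma 5.1.** *For odd $n\ge3$ there is a real $f\in C^\infty(X')$ with $(-1)^{(n+1)/2}q(f,f)>0$. For $n=3$, every real $f$ that is not locally constant has this property.*

*Proof.* Let $\pi^0$ be the principal symbol of $\Pi$ in a chart with a unitary frame, and write $\partial_\eta=\eta\cdot\partial_\xi$. By the composition formula, the residue density of $\Pi fp$ is $\mathcal Lf\,dx'$. Here $\mathcal L$ is a differential operator of order $d$ with principal symbol

$$\ell(x',\eta)=\frac1{(2\pi)^dd!}\int_{|\xi|=1}\operatorname{tr}\bigl[(\partial_\eta^d\pi^0)(I-\pi^0)\bigr]\,dS.$$

The integral over the sphere of a $\xi$-derivative of a homogeneous function of degree $1-d$ is zero. Integrating by parts $d/2$ times, we get

$$\ell(x',\eta)=\frac{(-1)^{d/2+1}}{(2\pi)^dd!}\int_{|\xi|=1}\operatorname{tr}\bigl[(\partial_\eta^{d/2}\pi^0)^2\bigr]\,dS.$$

The integrand is nonnegative. Suppose it vanishes identically for some $\eta\ne0$. Then $\pi^0$ is polynomial along each line in the direction $\eta$ that misses the origin. Being bounded, it is constant along such lines. Passing to the two ends of a line gives $\pi^0(\eta)=\pi^0(-\eta)=I-\pi^0(\eta)$, which is impossible for a projection.

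Hence $(-1)^{(n+1)/2}\ell(x',\eta)>0$ for $\eta\ne0$. Take $f=\chi(x')\cos(\tau x'\cdot\eta)$ with a real cutoff function $\chi\ne0$. Then

$$q(f,f)=\int f\mathcal Lf\,dx'=\tfrac12\tau^d\int\chi^2\ell(x',\eta)\,dx'+O(\tau^{d-1}),$$

which has the required sign for large $\tau$.

If $d=2$, the operator $C=\Pi fp$ has order $-1$ and principal symbol $-i(\partial_{df}\pi^0)(I-\pi^0)$. So $q(f,f)=\operatorname{res}(CC^*)=\int\ell(x',df)\,dx'$, which is positive unless $df=0$. ∎

**Theorem 5.2.**

(i) *Let $n\ge3$ be odd and $l\ge0$. Let $(c_k)_{k\ge2l+2}$ be any real sequence with $(-1)^{(n+1)/2}c_{2l+2}>0$. Then there is a real smooth function $V=O(x_n^l)$, supported in $X_c$, such that $D^0+\sigma V$ has $a'_k=c_k$ for all $k\ge2l+2$.*

(ii) *Let $n$ be even, $\operatorname{res}|A|\ne0$ and $l\ge1$. Let $(c_k)_{k\ge l+1}$ be any real sequence. Then there is a real smooth function $\phi(x_n)=O(x_n^l)$, supported in $X_c$, such that $D^0+\sigma\phi A$ is elliptic and has $a'_k=c_k$ for all $k\ge l+1$.*

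*Proof.* All $a'_k$ are real, since the heat trace is real.

(i) Take $V=\phi(x_n)f(x')$ with $f$ from Lemma 5.1. Write $\phi_j=\phi^{(j)}(0)$, and let $\phi_j=0$ for $j<l$. Then $H_0=A+\phi_0f$, and $H_j=\phi_jf$ for $j\ge1$. Since $q(A,\cdot)=0$, we have $q(H_l,H_j)=\phi_l\phi_j\,q(f,f)$.

By (4.1) we can choose $\phi_l\ne0$ so that $a'_{2l+2}=c_{2l+2}$. By (4.2), the equations $a'_{j+l+2}=c_{j+l+2}$ then determine $\phi_{l+1},\phi_{l+2},\dots$ successively. Borel's theorem provides $\phi$.

(ii) Here $H_0=A$, $H_j=\phi_jA$ for $j\ge1$, and $\operatorname{res}(\Pi A)=\frac12\operatorname{res}|A|\ne0$. By (3.4), the equation $a'_k=c_k$ determines $\phi_{k-1}$ from the preceding coefficients. Apply Borel's theorem, and cut off near $x_n=0$ so that $|\phi|<1$. ∎

Part (i) shows that the range in (4.1) is optimal for every $A$. Part (ii) proves what was expected in [G03, Remark 5.6]. Its hypothesis can be met in every even dimension $n\ge4$, by Lemma 6.1 below. For scalar potentials in dimension three, the commutation hypothesis of [G03] is also necessary:

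**Corollary 5.3.** *Let $n=3$ and $D=D^0+\sigma V$ with $V$ a real function. Then $\operatorname{Tr}e^{-t\Delta_B}$ has no logarithmic terms if and only if every $\partial_{x_n}^jV|_{X'}$ is locally constant, that is, commutes with $A$.*

*Proof.* If all are locally constant, use Theorem 4.2 (ii). Otherwise apply (4.1) and Lemma 5.1 to the first one that is not. ∎

## 6. The spin Dirac operator

Let $X$ be spin, and let $D$ be the Dirac operator of a metric $g$. In the geodesic collar, $g=dx_n^2+g_{x_n}$. We identify spinors by parallel transport along the normal geodesics and conjugate by the square root of the volume density, as in Section 1. This removes the mean curvature term in the hypersurface formula of [BGM05, Section 3]. Thus (1.1) holds with $\sigma$ unitary and $A_1(x_n)$ selfadjoint. Up to sign and this conjugation, $A_1(x_n)$ is the Dirac operator of $g_{x_n}$, or its direct sum with its negative if $n$ is even. We take $A=A_1(0)$ and $\Pi=\Pi_\ge(A)$.

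Suppose $g_{x_n}=e^{-2\phi(x_n)h(x')}g_0$ with $\phi(0)=0$. Conformal covariance gives $A_1=e^{\phi h/2}Ae^{\phi h/2}$. With $P_h=\frac12(hA+Ah)$, we get $H_1=\phi'(0)P_h$ and, for $j\geq 2$,

$$H_j=\phi^{(j)}(0)P_h+\text{terms involving only lower derivatives of }\phi.\tag{6.1}$$

**Lemma 6.1.** *Let $g_0$ be Euclidean on a ball $\omega\subset X'$, and let $h\in C_0^\infty(\omega)$ be real and nonzero. Put $P'_h=\frac12[A,[A^2,h]]$ and $A_s=e^{sh/2}Ae^{sh/2}$.*

(i) *If $d\ge2$ is even, then $q(P_h,P_h)\ne0$ and $q(P'_h,P'_h)\ne0$.*

(ii) *If $d\ge3$ is odd, then $\partial_s^2\operatorname{res}|A_s|\ne0$ at $s=0$.*

*Proof.* We work modulo smoothing operators. Over $\omega$, the symbol of $A$ is a traceless Hermitian matrix $\gamma(\xi)=\sum\gamma_i\xi_i$ with square $|\xi|^2$. The full symbol of $\Pi$ is $\pi^0(\xi)=\frac12(I+\gamma(\xi)/|\xi|)$. Define the commuting operations

$$\mathsf uB=\tfrac12(|A|B+B|A|),\qquad\mathsf vB=\tfrac12(|A|B-B|A|).$$

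Both are symmetric for the pairing $\operatorname{res}(B_1B_2^*)$. Since $|A|$ has positive scalar principal symbol, $\mathsf u$ is invertible. Put $C=\Pi hp$ and

$$I_j=\operatorname{res}\bigl((\mathsf u^j\mathsf v^2C)C^*\bigr)=\operatorname{res}(h\,\mathsf u^j\mathsf v^2C).$$

We have $\Pi P_hp=\mathsf vC$ and $\Pi P'_hp=4\mathsf u^2\mathsf vC$. So in case (i),

$$q(P_h,P_h)=I_0,\qquad q(P'_h,P'_h)=16I_4.$$

For (ii), let $\Pi_s=\Pi_\ge(A_s)$ and $\Phi(s)=\operatorname{res}(\Pi_sA_s)=\frac12\operatorname{res}|A_s|$. The derivative $\dot\Pi_s$ is off-diagonal with respect to $\Pi_s$, so $\Phi'=\operatorname{res}(\Pi_s\dot A_s)$. At $s=0$ the symbol of $\ddot A\Pi$ has no terms of negative degree, so $\Phi''(0)=\operatorname{res}(\dot\Pi P_h)$. Differentiating $[A_s,\Pi_s]=0$ gives $2\mathsf u(\Pi\dot\Pi p)=\mathsf vC$. Hence $\Phi''(0)=\operatorname{Re}I_{-1}$.

It remains to compute $I_j$. Set

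$$u=\tfrac12(|\xi+\eta|+|\xi|),\qquad v=\tfrac12(|\xi+\eta|-|\xi|).$$

The symbol of $\mathsf u^j\mathsf v^2C$ is obtained by Taylor expansion in $\eta$ of the last factors in

$$(2\pi)^{-d}\int e^{ix'\cdot\eta}\,\mathcal Fh(\eta)\;u^jv^2\,\pi^0(\xi+\eta)(I-\pi^0(\xi))\,d\eta.$$

Therefore $I_j=(2\pi)^{-2d}\int|\mathcal Fh(\eta)|^2\Lambda_j(\eta)\,d\eta$. Here $\Lambda_j(\eta)$ is the coefficient of $\log R$ in the expansion, as $R\to\infty$, of

$$\int_{|\xi|\le R}u^jv^2\operatorname{tr}\bigl[\pi^0(\xi+\eta)(I-\pi^0(\xi))\bigr]\,d\xi.$$

By rotation invariance and homogeneity, $\Lambda_j$ is a constant times $|\eta|^{d+j+2}$, so we may take $|\eta|=2$. We may also replace the ball by the ellipsoid $u\le R$. Its radius in each direction is $R$ times a smooth positive function of $1/R$, so the coefficient of $\log R$ is unaffected.

The law of cosines gives

$$\operatorname{tr}\bigl[\pi^0(\xi+\eta)(I-\pi^0(\xi))\bigr]=\frac{n_1}2\,\frac{1-v^2}{u^2-v^2}.$$

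In the spheroidal coordinates $u\ge1$, $|v|\le1$, the volume element, integrated over rotations about $\eta$, is

$$|S^{d-2}|\,(u^2-v^2)\bigl[(u^2-1)(1-v^2)\bigr]^{(d-3)/2}\,du\,dv.$$

The integral thus factors. Taking the coefficient of $u^{-1}$ in $u^j(u^2-1)^{(d-3)/2}$, we find

$$\Lambda_j=\frac{n_1}2|S^{d-2}|\,(-1)^i\binom{(d-3)/2}{i}\int_{-1}^1v^2(1-v^2)^{(d-1)/2}\,dv,\qquad i=\frac{d+j-2}2.$$

For even $d$ and $j=0,4$, the binomial coefficient is nonzero because its upper entry is not an integer. For odd $d\ge3$ and $j=-1$, it equals 1. ∎

**Theorem 6.2.** *Let $X$ be a compact spin manifold with nonempty boundary, and consider its Dirac operator with the APS condition.*

(i) *If $n=2$, then all $a'_k(F)$ vanish for every metric.*

(ii) *If $n\ge3$ is odd, then $a'_0=a'_1=a'_2=a'_3=0$ and $a'_4=\frac1{16}q(H_1,H_1)$ for every metric. For a dense $G_\delta$ set of metrics in the $C^\infty$ topology, $a'_k\ne0$ for all $k\ge4$.*

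(iii) *If $n\ge4$ is even, then $a'_0=0$ for every metric. For a dense $G_\delta$ set of metrics, $a'_k\ne0$ for all $k\ge1$.*

*Proof.* (i) Both $A_1$ and $\Pi$ respect the splitting into half-spin line bundles. On each of these, the principal symbol of $\Pi$ is 0 or 1 on each half-line $\xi\gtrless0$. Since $\Pi^2=\Pi$, the same holds for its full symbol. Thus $\Pi$ is residue-free and the $[\Pi,H_j]$ are smoothing. Apply Theorem 4.2 (ii).

The assertions for every metric in (ii) and (iii) follow from Theorem 3.3 and from Theorem 4.4 with $l=1$, since $H_0=A$.

By (3.3), $a'_k$ is the integral over $X'$ of a density which, in fixed local coordinates, is a real analytic function of a finite jet of $g$. Indeed, Gram–Schmidt frames, the Taylor coefficients of the normal geodesics and of parallel transport, and the homogeneous symbol terms of $A(A^2)^{-1/2}$ all depend analytically on such jets. So $a'_k$ is continuous in $g$ and analytic along line segments of metrics. The set where $a'_k\ne0$ is therefore open, and it is dense as soon as it is nonempty. By Baire's theorem, it suffices to find one metric with $a'_k\ne0$ for each $k$ in question.

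For odd $n$, choose $g_0$ and $h$ as in Lemma 6.1, and take $\phi'(0)=1$ in (6.1). Then $a'_4\ne0$. For $k>4$, (4.2) shows that $a'_k$ is a nonconstant affine function of $\phi^{(k-3)}(0)$.

For even $n$, Lemma 6.1 (ii) gives a boundary metric $e^{-2sh}g_0$ with $\operatorname{res}|A|\ne0$, and hence $a'_1\ne0$. Starting from this metric, use (6.1) with $h$ replaced by $1$. For $k\ge2$, (3.4) shows that $a'_k$ is a nonconstant affine function of $\phi^{(k-1)}(0)$. ∎

For a Euclidean ball, $A_1(x_n)$ is a multiple of $A$, so in odd dimensions there are no logarithms. This property is unstable.

**Theorem 6.3.** *For odd $n\ge3$, every bounded smooth domain in $\mathbb R^n$ is a $C^\infty$ limit of domains for which $a'_4\ne0$.*

*Proof.* Suppose first that the boundary contains a flat ball $\omega$. Replace $\omega$ by the graph of $sh$, with $h$ as in Lemma 6.1. Over $\omega$, the induced metric changes by $O(s^2)$, and the Weingarten map is $W=\pm s\operatorname{Hess}h+O(s^2)$.

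By the commutator formula in [BGM05, Section 3], $H_1$ is linear in $W$. For a flat induced metric it equals, after the conjugation above,

$$\pm\tfrac i2\sum_{a,b}\gamma_a(W_{ab}\partial_b+\partial_bW_{ab}).$$

Hence $H_1=\pm sP'_h+O(s^2)$ over $\omega$. Since the residue density is local,

$$a'_4(s)=a'_4(0)+\tfrac1{16}s^2q(P'_h,P'_h)+O(s^3).$$

By Lemma 6.1, this is nonzero for all small $s\ne0$.

For a general domain, write a small part of the boundary as the graph of a function $\psi$ over a tangent plane. Flatten a smaller part with a cutoff function and perturb it as above. This gives a function $\psi_1$ whose domain has $a'_4\ne0$. Along the graphs of $(1-\tau)\psi+\tau\psi_1$, the coefficient $a'_4$ is analytic in $\tau\in[0,1]$. It is therefore nonzero for all small $\tau>0$. ∎
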